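\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title[Gradient estimates and the Harnack inequality]{Necessary and sufficient conditions for gradient estimates and the Harnack inequality for unimodal L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all isotropic unimodal L\'evy processes in $\R^d$, other than compound Poisson processes, whose nonnegative harmonic functions satisfy the scale invariant gradient estimate. The criterion consists of two explicit conditions on the L\'evy density. The first one alone is necessary and sufficient for the scale invariant Harnack inequality. The second one is of Dini type, and it holds for every subordinate Brownian motion. We also obtain sharp estimates of the Green function of a ball with the pole at the centre, valid whenever the Harnack inequality holds. These results turn the sufficient conditions of Kulczycki and Ryznar and of Malmquist into characterizations.
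\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to describe, in terms of the L\'evy measure, the isotropic unimodal L\'evy processes for which the gradient of a nonnegative harmonic function is controlled by the function itself. Throughout, $X$ is a L\'evy process in $\R^d$, $d\ge1$, with the characteristic exponent
$$
\psi(\xi)=\tfrac12\sigma^2|\xi|^2+\int_{\R^d}(1-\cos(\xi\cdot z))\,\nu(z)\,dz,
$$
where $\nu$ is radial and radially nonincreasing. Our only other standing assumption is that $X$ is not a compound Poisson process, that is, $\sigma>0$ or $\int\nu=\infty$. We fix $R\in(0,\infty]$. The choice $R=1$ gives local statements and $R=\infty$ gives global ones. The main result is the following.

\begin{theorem}\label{main}
The following statements are equivalent.
\begin{itemize}
\item[(i)] There is a constant $c_*$ such that, for every open nonempty $D\subset\R^d$, every $f:\R^d\to[0,\infty)$ harmonic in $D$ with respect to $X$ is differentiable in $D$ and
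\begin{equation}\label{grad}
|\nabla f(x)|\le c_*\frac{f(x)}{\delta_D(x)\wedge R},\qquad x\in D,
\end{equation}
where $\delta_D(x)=\dist(x,D^c)$.
\item[(ii)] $X$ satisfies conditions {\rm(C1)} and {\rm(C2)} below.
\end{itemize}
If they hold, then $f\in C^1(D)$, and $c_*$ depends only on $d$ and on the constants $a,b$ in these conditions.
\end{theorem}

The proof uses a translation invariant mean value formula (Section 3), a characterization of the Harnack inequality (Theorem \ref{harnack}) and two-sided estimates of the Green function (Theorem \ref{green}).

\begin{remark}
A radial function and its profile are denoted by the same letter. We take the profile $\nu$ to be right-continuous, and we let $\mu=-d\nu$ be the measure on $(0,\infty)$ with $\mu((s,\infty))=\nu(s)$.
\end{remark}

To state the conditions we need Pruitt's functions \cite{P},
$$
K(r)=\frac1{r^2}\Big(d\sigma^2+\int_{|z|<r}|z|^2\nu(z)\,dz\Big),\qquad L(r)=\int_{|z|\ge r}\nu(z)\,dz,\qquad h=K+L.
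$$
We also put
$$
\kappa(r)=r^d\nu(r)+K(r)e^{-L(r)/K(r)},
$$
and for $0<t<r$,
$$
W_r(t)=\begin{cases}
\displaystyle\int_t^r\frac{\kappa(u)}{u^2h(u)^2}\,du,& d\ge2,\\[10pt]
\displaystyle\frac{\kappa(t)}{t\,h(t)^2}+\int_t^r\frac{\kappa(u)^2}{u^2h(u)^3}\,du,& d=1.
\end{cases}
$$

\medskip
{\bf Conditions (C).}

(C1) There is $a\ge2$ such that for each $r\in(0,R)$ either $L(r)\le aK(r)$, or
\begin{equation}\label{alt}
\nu(s)\le a\,\nu(s+r)\ \text{ for all } s\ge r\qquad\text{and}\qquad r^d\nu(r)\ge K(r)\Big(\frac{K(r)}{L(r)}\Big)^a.
\end{equation}

(C2) There is $b>0$ such that for each $r\in(0,R)$ and almost every $s>3r$,
\begin{equation}\label{dini}
\int_{0<|u-s|<r}W_r(|u-s|)\,\mu(du)\le b\,\frac{\nu(s-2r)}{r\,h(r)}.
\end{equation}

\medskip
Condition (C2) is of Dini type. For $d\ge2$, by Fubini's theorem, the left side of \eqref{dini} equals
$$
\int_0^r\big(\nu(s-t)-\nu(s+t)\big)\frac{\kappa(t)}{t^2h(t)^2}\,dt.
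$$
The meaning of (C1) is explained by our second result.

\begin{theorem}\label{harnack}
The scale invariant Harnack inequality (Definition \ref{defH}) holds for $X$ if and only if {\rm(C1)} holds. The Harnack constant and the constant $a$ can be bounded in terms of each other and of $d$.
\end{theorem}

Kulczycki and Ryznar \cite[Theorem 1.1]{KR} proved \eqref{grad} with $R=1$ for pure-jump processes under three assumptions. The first is that $\nu$ is absolutely continuous and $-\nu'(r)/r$ is nonincreasing. The second is
\begin{equation}\label{growth}
\nu(r)\le a_1\nu(2r)\ \text{ for } r\le1,\qquad \nu(r)\le a_1\nu(r+1)\ \text{ for } r\ge1.
\end{equation}
The third is the scale invariant Harnack inequality. Part (a) of the next result shows that \eqref{growth} can be omitted from their theorem and that the first assumption can be much weakened. Part (b) says what the third assumption amounts to in their setting.

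\begin{corollary}\label{classes}
{\rm(a)} Suppose that $\nu$ is locally absolutely continuous on $(0,\infty)$ and, for some $a_2$,
\begin{equation}\label{star}
-\nu'(u)\le a_2\,\frac{\nu(u-r)}{r}\qquad\text{for all } r\in(0,R)\text{ and a.e. } u\ge2r.
\end{equation}
Then {\rm(C2)} holds, so the gradient estimate, the Harnack inequality and {\rm(C1)} are equivalent. Condition \eqref{star} holds if $-\nu'(r)/r$ is nonincreasing, in particular for every subordinate Brownian motion. It also holds if $-\nu'(r)\le a_2\nu(r)/(r\wedge R)$.

{\rm(b)} Let $R=1$ and assume \eqref{growth}. Then {\rm(C1)} holds if and only if
$$
\inf\big\{r^d\nu(r)/K(r):\ 0<r<1,\ L(r)=K(r)\big\}>0\qquad(\inf\emptyset=\infty).
$$

{\rm(c)} Suppose that $h(t)\ge a_3(r/t)^\alpha h(r)$ for $0<t<r<R$, with some $a_3,\alpha>0$. Then {\rm(C1)} holds, and the gradient estimate holds if and only if, for some $b$,
\begin{equation}\label{dini2}
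\int_0^r\frac{\nu(s-t)-\nu(s+t)}{t^2h(t)}\,dt\le b\,\frac{\nu(s-2r)}{r\,h(r)}\qquad\text{for all } r\in(0,R)\text{ and a.e. } s>3r.
\end{equation}
This is always the case if $\alpha>1$, in particular if $\sigma>0$ and $R<\infty$.
\end{corollary}

Since $h(r)$ is comparable to $\psi(1/r)$ \cite{BGR}, the assumption in (c) is the usual weak lower scaling condition on $\psi$. For subordinate Brownian motions we also get estimates of all orders.

\begin{corollary}\label{higher}
Let $X$ be a subordinate Brownian motion satisfying {\rm(C1)}. If $f\ge0$ is harmonic in $D$, then $f\in C^\infty(D)$ and
$$
|\nabla^kf(x)|\le c(d,a,k)\,\frac{f(x)}{(\delta_D(x)\wedge R)^k},\qquad x\in D,\ k\ge1.
$$
\end{corollary}

The weight $W_r$ comes from the following estimate of the Green function $G_{B(0,r)}$.

\begin{theorem}\label{green}
Assume {\rm(C1)}. For $r<R$ and $0<|y|\le r/2$ we have, with comparison constants depending only on $d$ and $a$,
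$$
G_{B(0,r)}(0,y)\approx\frac{\kappa(|y|)}{|y|^dh(|y|)^2}+\int_{|y|}^r\frac{\kappa(t)^2}{t^{d+1}h(t)^3}\,dt.
$$
\end{theorem}

We now compare these results with earlier work. For isotropic stable processes, \eqref{grad} was proved by Bogdan, Kulczycki and Nowak \cite{BKN}. After \cite{KR}, Grzywny, Jakubowski and \.Zurek \cite{GJZ} obtained it for pure-jump processes with weak lower scaling of order $\alpha>1$ and a L\'evy density which is doubling near the origin. Their density need only be comparable to a unimodal one, a case which we do not treat. For unimodal densities, Corollary \ref{classes}(c) removes their doubling assumption and settles the range $\alpha\le1$. Grzywny and Kwa\'snicki \cite[Theorem 1.7]{GK} showed that bounded harmonic functions are as smooth as $\nu$, with bounds in terms of the supremum norm. They also gave upper and lower bounds for the Green function of a ball, which in general do not match \cite[Theorem 1.3]{GK}.

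Sufficient conditions for the Harnack inequality were found by Kim and Mimica \cite{KM}, by Grzywny \cite{G}, who assumed weak lower scaling, and in \cite[Theorem 1.9]{GK}. Counterexamples were given in \cite[Example 5.5]{GK}, \cite{MM} and \cite{M}. The result closest to Theorem \ref{harnack} is due to Malmquist \cite[Theorem 1.4]{M}. He considers pure-jump processes with $\nu(r)\le c\nu(2r)$ for all $r>0$. He proves the Harnack inequality when, at each scale, either $L\le cK$ or $K\le c(r^d\nu)^{\epsilon}L^{1-\epsilon}$ for a fixed $\epsilon\in(0,1]$. For doubling densities this is (C1), so the form of the dichotomy and its sufficiency in that case belong to him. The problem of a full characterization is posed in \cite{M} and left open there. Theorem \ref{harnack} shows that the dichotomy is necessary, and it identifies exactly how much of the doubling property is needed.

Our mean value kernel is the averaged Poisson kernel of \cite{GK}. It takes the place of the difference process and of the auxiliary $(d+2)$-dimensional process used in \cite{KR}.

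Section 2 collects notation and basic estimates. The mean value kernel is constructed in Section 3, and Theorem \ref{harnack} is proved in Section 4. Section 5 contains the proof of Theorem \ref{green} and a reformulation of (C2). Theorem \ref{main} and the corollaries are proved in Section 6. We end with examples.

\section{Preliminaries}

We write $B(x,r)$ for open balls and put $B_r=B(0,r)$. The law and expectation of $X$ started at $x$ are $P^x$ and $E^x$, and $\tau_D=\inf\{t>0:X_t\notin D\}$.

A finite measure is called \emph{unimodal} if, apart from a possible atom at $0$, it has a radial and radially nonincreasing density. This class is closed under convolution, mixtures, weak limits and restriction to balls centred at $0$. Under $P^0$ the law of $X_t$, $t>0$, is unimodal \cite{W} and absolutely continuous \cite[Theorem 27.7]{S}.

\begin{definition}
A Borel function $f:\R^d\to[0,\infty)$ is \emph{harmonic} in an open set $D$ if $f(x)=E^xf(X(\tau_U))$ for all bounded open sets $U$ with $\overline U\subset D$ and all $x\in U$.
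\end{definition}

All harmonic functions below are nonnegative on $\R^d$.

\begin{definition}\label{defH}
The \emph{scale invariant Harnack inequality} holds with constant $H$ if for all $x_0\in\R^d$, $r\in(0,R)$ and all $f$ harmonic in $B(x_0,r)$,
$$
\sup_{B(x_0,r/2)}f\le H\inf_{B(x_0,r/2)}f.
$$
\end{definition}

The functions $K$ and $L$ are continuous and $K>0$. The definitions and the monotonicity of $\nu$ give, for $\lambda\ge1$,
\begin{equation}\label{basic}
\begin{gathered}
\lambda^{-2}h(r)\le h(\lambda r)\le h(r),\qquad \lambda^{-2}K(r)\le K(\lambda r)\le\lambda^dK(r),\\
r^d\nu(r)\le\kappa(r)\le cK(r),\qquad h'(r)=-2K(r)/r.
\end{gathered}
\end{equation}
We put
$$
\ve(r)=K(r)/h(r).
$$
By \eqref{basic}, each of the functions $K,h,\ve$ takes comparable values at comparable arguments. We use this without comment. Pruitt's estimate (\cite{P}, see also \cite[Section 2]{GK}) reads
\begin{equation}\label{pruitt}
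\frac{1}{c\,h(r)}\le E^0\tau_{B_r}\le\sup_xE^x\tau_{B_r}\le\frac c{h(r)}.
\end{equation}

If $|x|=r$, then $P^x(|X_t|>r)\ge1/2$ for $t>0$. By Blumenthal's zero-one law and the strong Markov property,
\begin{equation}\label{regular}
\tau_{B_r}=\tau_{\overline{B_r}}\qquad P^0\text{-a.s.}
\end{equation}

For a ball $B$ let $G_B(x,y)$ be the Green function, that is, the density of the occupation measure of $X$ before $\tau_B$. It vanishes if $x\notin B$ or $y\notin B$. We use the following standard facts (see \cite[Section 2]{KR} and \cite[Theorem 1.3 and Section 2]{GK}). The function $G_B$ is symmetric and finite off the diagonal, and $G_B(\cdot,y)$ is harmonic in $B\setminus\{y\}$; its value at $y$ plays no role. For a ball $U\subset B$,
\begin{equation}\label{sweep}
G_B(x,y)=G_U(x,y)+E^xG_B(X(\tau_U),y),\qquad x\in U.
\end{equation}
By the Ikeda--Watanabe formula \cite{IW}, the $P^x$-law of $X(\tau_B)$ has on the complement of $\overline B$ the density $z\mapsto\int G_B(x,y)\nu(z-y)\,dy$.

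We write $G_r(y)=G_{B_r}(0,y)$, and we let $\omega_r$ be the $P^0$-law of $X(\tau_{B_r})$. Its density on $\{|z|>r\}$ is $P_r=G_r*\nu$.

\begin{lemma}\label{exit}
Let $r>0$.
\begin{itemize}
\item[(a)] The measures $P^0(X_t\in dy,\,t<\tau_{B_r})$ and $G_r(y)\,dy$ are unimodal.
\item[(b)] On $\{|z|>r\}$ the function $P_r$ is radial and radially nonincreasing, and
$$
\frac{\nu(z)}{c\,h(r)}\le P_r(z)\le c\,\frac{\nu(|z|-r)}{h(r)}.
$$
\item[(c)] For $N>1$ we have $\omega_r(B_{Nr})\le c(d,N)\,\ve(r)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The measures $P^0(X_t\in dy,\ X_{kt/2^n}\in\overline{B_r}\text{ for }1\le k\le2^n)$ are unimodal. By right-continuity and \eqref{regular} they decrease to $P^0(X_t\in dy,\,t<\tau_{B_r})$. Integration in $t$ gives the claim for $G_r$.

(b) For $|y|<r$ and a unit vector $e$, the distance $|se-y|$ increases in $s>r$. This gives the monotonicity. The upper bound follows from \eqref{pruitt}. If $|y|<|z|$ and the angle between $y$ and $z$ is at most $60^\circ$, then $|z-y|\le|z|$. Such $y$ carry a fixed fraction of the mass of $G_r$, which gives the lower bound.

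(c) We argue as in \cite[Section 2]{GK}. Fix $\phi\in C_c^\infty(B_{N+1})$ with $0\le\phi\le1$, $\phi(0)=0$ and $\phi=1$ on $B_N\setminus B_1$. Put $\phi_r=\phi(\cdot/r)$ and let $\mathcal A$ be the generator of $X$. For $x\in B_r$, jumps of length at least $(N+2)r$ contribute a nonpositive amount to $\mathcal A\phi_r(x)$. By Taylor's formula the rest is at most $c(d,N)K(r)$. Dynkin's formula gives
$$
\omega_r(B_{Nr})\le E^0\phi_r(X(\tau_{B_r}))\le c(d,N)K(r)E^0\tau_{B_r},
$$
and we apply \eqref{pruitt}.
\end{proof}

\begin{lemma}\label{lower}
Let $r>0$ and $q(r)=e^{-4L(r)/K(r)}$. If $2\le tK(r)\le4$, then
\begin{equation}\label{lowp}
P^0(X_t\in dy,\,t<\tau_{B_{12r}})\ge c^{-1}q(r)r^{-d}\,dy\qquad\text{on } B_r.
\end{equation}
Moreover, for almost every $y\in B_r$,
\begin{equation}\label{lowG}
G_{12r}(y)\ge\frac1c\Big(\frac{q(r)}{r^dK(r)}+\frac{\nu(2r)}{h(r)^2}\Big).
\end{equation}
\end{lemma}

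\begin{proof}
Let $Y$ be the process $X$ with all jumps of length at least $r$ removed, and let $\theta=tK(r)\in[2,4]$. Then $Y$ is a martingale, $E^0|Y_t|^2=\theta r^2$, and
$$
E^0|Y_t|^4=\Big(1+\frac2d\Big)\theta^2r^4+t\int_{B_r}|z|^4\nu(z)\,dz\le(3\theta^2+\theta)r^4.
$$
The Paley--Zygmund inequality gives $P^0(|Y_t|\ge r)\ge1/14$. Doob's inequality gives $P^0(\sup_{s\le t}|Y_s|\ge12r)\le1/36$. Independently of $Y$, no jump is removed up to time $t$ with probability $e^{-tL(r)}\ge q(r)$. Hence
$$
P^0(|X_t|\ge r,\ t<\tau_{B_{12r}})\ge q(r)/23,
$$
and \eqref{lowp} follows from Lemma \ref{exit}(a). Integrating \eqref{lowp} in $t$ we get the first term in \eqref{lowG}.

By Lemma \ref{exit}(b), $\omega_r(B_{2r}\setminus B_{3r/2})\ge c^{-1}r^d\nu(2r)/h(r)$. For $w$ in this annulus we have $B(w,r/2)\subset B_{12r}\setminus B_r$. The strong Markov property and \eqref{pruitt} give $\int_{|y|\ge r}G_{12r}\ge c^{-1}r^d\nu(2r)/h(r)^2$. Unimodality yields the second term.
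\end{proof}

\begin{remark}
Constants denoted by $c$ depend only on $d$, unless other parameters are listed. Constants denoted by $C$ may also depend on those of $a$, $b$, $H$, $c_*$ which appear in the hypotheses in force. Both may change from line to line. The symbol $\approx$ means that the ratio of the two sides lies between $C^{-1}$ and $C$.
\end{remark}

\section{The mean value kernel}

The construction in the next proposition is due to Grzywny and Kwa\'snicki \cite{GK}. We include a proof of the version that we need.

\begin{proposition}\label{kernel}
For each $r>0$ there is a probability measure $m$ on $[r/2,r]$ such that $\int\omega_s\,m(ds)$ has a radial density $\pi_r$ which vanishes on $B_{r/2}$, is constant on $B_r\setminus B_{r/2}$, and is radially nonincreasing outside $B_{r/2}$. It has the following properties.
\begin{itemize}
\item[(a)] $\pi_r\le cr^{-d}$, and the distributional gradient $\nabla\pi_r$ is a measure of total variation at most $c/r$.
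\item[(b)] For $|z|>r$ we have $\pi_r(z)=V_r*\nu(z)\le c\,\nu(|z|-r)/h(r)$, where $V_r=\int G_s\,m(ds)$ and $G_{r/2}\le V_r\le G_r$.
\item[(c)] If $f$ is harmonic in an open set containing $\overline{B(x,r)}$, then $f(x)=f*\pi_r(x)$.
\end{itemize}
\end{proposition}

\begin{proof}
First, $s\mapsto\omega_s$ is weakly continuous. If $s_n\downarrow s$, then $\tau_{B_{s_n}}\downarrow\tau_{B_s}$ a.s.\ by \eqref{regular}, and we use right-continuity of paths. If $s_n\uparrow s$, then $\tau_{B_{s_n}}$ increases to some $T\le\tau_{B_s}$. Quasi-left-continuity gives $X(\tau_{B_{s_n}})\to X_T$ a.s., so $|X_T|\ge s$ and $T=\tau_{B_s}$.

Fix $n\ge1$. Put $s_k=\frac r2(1+\frac kn)$ for $0\le k\le n$, and $A_k=B_{s_{k+1}}\setminus B_{s_k}$ for $0\le k<n$. We have $\omega_{s_k}(A_k)>0$, because with positive probability $X$ leaves $B_{s_k}$ before its first jump of length at least $r/(2n)$. Hence there are unique real numbers $m_0,\dots,m_{n-1}$ with
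$$
\sum_{j\le k}m_j\,\omega_{s_j}(A_k)=|A_k|,\qquad0\le k<n.
$$
Clearly $m_0>0$. For $j<k$, Lemma \ref{exit}(b) gives $\omega_{s_j}(A_k)/|A_k|\le\omega_{s_j}(A_{k-1})/|A_{k-1}|$. So if $m_0,\dots,m_{k-1}\ge0$, then $\sum_{j<k}m_j\omega_{s_j}(A_k)\le|A_k|$, and therefore $m_k\ge0$. For the same reason, the measure $\sum_jm_j\omega_{s_j}$ has outside $B_r$ a radially nonincreasing density bounded by $1$. Its total mass $M_n=\sum_jm_j$ is at least $|B_r\setminus B_{r/2}|$.

Let $m^{(n)}=M_n^{-1}\sum_jm_j\delta_{s_j}$. Spread the mass that $\int\omega_s\,m^{(n)}(ds)$ gives to each $A_k$ uniformly over $A_k$. The result has a density of the shape required in the proposition, bounded by $cr^{-d}$. Along a subsequence these densities converge almost everywhere to a function $\pi_r$ of the same shape (Helly's theorem), and $m^{(n)}$ converges weakly to some $m$. The spreading changes radii by at most $r/(2n)$. Testing against radial functions in $C_c(\R^d)$ and using weak continuity, we get $\pi_r(z)\,dz=\int\omega_s(dz)\,m(ds)$.

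The function $\pi_r$ is a mixture of indicators of the annuli $B_u\setminus B_{r/2}$ with $u\ge r$. The perimeter of such an annulus is at most $c/r$ times its volume. This proves (a). Parts (b) and (c) follow from $\pi_r(z)\,dz=\int\omega_s(dz)\,m(ds)$ and Lemma \ref{exit}(b).
\end{proof}

The contribution of distant points will be measured by
$$
T_rf(x)=\frac1{h(r)}\int_{|z|\ge3r}f(x+z)\,\nu(|z|-r)\,dz.
$$

\begin{lemma}\label{local}
Let $f$ be harmonic in $D$. Then $f$ is continuous in $D$. If $\overline{B(x,3r)}\subset D$, then
\begin{align}
f(x)+T_rf(x)&\le cr^{-d}\int_{B(x,3r)}f,\label{sub}\\
f(x)&\le c\,\ve(r)\sup_{B(x,3r)}f+c\,T_rf(x),\label{contr}\\
f(x)&\ge\frac1{c\,h(r)}\int_{\R^d}f(x+z)\,\nu(|z|+r)\,dz.\label{jump}
\end{align}
If $\overline{B(x,12r)}\subset D$, then
\begin{equation}\label{super}
f(x)\ge c^{-1}q(r)\,r^{-d}\int_{B(x,r)}f.
\end{equation}
\end{lemma}

\begin{proof}
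We may assume that $x=0$. Harmonicity and the Markov property give $f(0)\ge E^0[f(X_t);\,t<\tau_{B_{12r}}]$. So \eqref{super} follows from \eqref{lowp}. In particular $f$ is locally integrable in $D$.

For $y\in B_{2r}$, Lemma \ref{exit}(b) gives
$$
f(y)\ge\frac1{c\,h(r)}\int_{|z|\ge3r}f(z)\nu(z-y)\,dz.
$$
If $|z|\ge3r$, then $B_{2r}$ contains a ball of radius $r/2$ on which $|z-y|\le|z|-r$. Integrating over $y\in B_{2r}$ we obtain $T_rf(0)\le cr^{-d}\int_{B_{2r}}f$. (A similar comparison is used in \cite{GJZ}.) By Proposition \ref{kernel}, $f(0)\le cr^{-d}\int_{B_{3r}}f+cT_rf(0)$. This proves \eqref{sub}. Inequality \eqref{contr} follows from $f(0)=\int f\,d\omega_r$ and Lemma \ref{exit}(b),(c).

To prove continuity at $0$, take $r$ with $\overline{B_{6r}}\subset D$. For $|y|<r$ we have $f(y)=\int f(z)\pi_r(z-y)\,dz$ and
$$
\pi_r(z-y)\le cr^{-d}\ind_{\{|z|<6r\}}+c\,h(r)^{-1}\nu(|z|-2r)\ind_{\{|z|\ge6r\}}.
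$$
By \eqref{sub} with $2r$ in place of $r$, the right side is integrable against $f$. Since $\pi_r$ is continuous almost everywhere, dominated convergence applies.

Finally, \eqref{sub} at scale $r/6$ gives $f\le cr^{-d}\int_{B_r}f$ on $B_{r/2}$. So there is $\theta=\theta(d)\in(0,1/2)$ such that $\int_{B_{\theta r}}f\le\int_{B_r\setminus B_{\theta r}}f$. Consequently
$$
\int_{\R^d}f(z)\nu(|z|+r)\,dz\le2\int_{|z|>\theta r}f(z)\nu(z)\,dz\le c\,h(r)\int_{|z|>\theta r}fP_{\theta r}\le c\,h(r)f(0),
$$
which is \eqref{jump}.
\end{proof}

In particular $G_r$ is continuous on $B_r\setminus\{0\}$. Hence its profile is nonincreasing on $(0,\infty)$, and \eqref{lowG} holds for all $0<|y|\le r$.

\section{The Harnack inequality}

In this section we prove Theorem \ref{harnack}.

\begin{proposition}\label{suff}
Condition {\rm(C1)} implies the scale invariant Harnack inequality.
\end{proposition}

\begin{proof}
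Put $k=\lceil a\rceil+1$, $n=3k+4$ and $N=n+49$. Let $r<R$ and let $f$ be harmonic in $B_{Nr}$. It suffices to show that $f(x)\le Cf(0)$ for $|x|\le r$. Indeed, if $f$ is harmonic in $B(x_0,\rho)$ with $\rho<R$, we can then join any two points of $B(x_0,\rho/2)$ by $2N$ steps of length at most $r=\rho/(2N)$.

Suppose first that $L(r)\le aK(r)$. Then $L(4r)\le16aK(4r)$. By \eqref{sub} and \eqref{super},
$$
f(x)\le cr^{-d}\int_{B_{4r}}f\le Cf(0),\qquad|x|\le r.
$$

Now suppose that $L(r)>aK(r)$, so that \eqref{alt} holds. Let
$$
I=\frac1{h(r)}\int_{\R^d}f(z)\nu(|z|+r)\,dz.
$$
By \eqref{jump}, $I\le cf(0)$. Iterating the first inequality in \eqref{alt} we get
\begin{equation}\label{tails}
T_rf(x)\le a^{n+2}I\ \text{ for }|x|\le nr,\qquad\frac{\nu(r)}{h(r)}\int_{B_{nr}}f\le a^nI.
\end{equation}
Let $M_j=\sup\{f(x):|x|\le(3j+1)r\}$. By \eqref{contr} and \eqref{tails}, $M_j\le c\,\ve(r)M_{j+1}+CI$ for $0\le j<k$. By \eqref{sub}, $M_k\le cr^{-d}\int_{B_{nr}}f$. The second inequality in \eqref{alt} gives
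$$
\ve(r)^k\le\frac{K(r)}{h(r)}\Big(\frac{K(r)}{L(r)}\Big)^a\le\frac{r^d\nu(r)}{h(r)}.
$$
Using \eqref{tails} once more, we conclude that $M_0\le C\ve(r)^kM_k+CI\le CI\le Cf(0)$.
\end{proof}

We turn to the converse. The Harnack inequality has the following chained form. If $r<R$ and $f$ is harmonic in the $r$-neighbourhood of a segment $[x,y]$ of length at most $Nr$, then
\begin{equation}\label{chain}
f(x)\le H^{2N+1}f(y).
\end{equation}
In particular, the Harnack inequality for $R$ implies the one for $2R$.

\begin{lemma}\label{nec}
Assume the scale invariant Harnack inequality. There is $\ve_0=\ve_0(d,H)\in(0,1)$ such that if $r<R$ and $\ve(r)\le\ve_0$, then
\begin{align}
G_{50r}(r/2)&\le C\nu(6r)/h(r)^2,\label{upG}\\
r^d\nu(r)&\ge C^{-1}q(r)K(r),\label{cross}\\
\nu(s)&\le C\nu(s+r),\qquad s\ge r.\label{shift}
\end{align}
\end{lemma}

\begin{proof}
All constants in this proof are independent of $\ve_0$.

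\emph{Step 1.} Let $g=G_{50r}$ and $|x|=24r$. By harmonicity,
$$
g(x)=\int g(x+w)\,\omega_{6r}(dw).
$$
The integrand vanishes unless $|w|<74r$. If $|x+w|\ge12r$, it is at most $g(r/2)$. If $|x+w|<12r$, then $|w|>12r$, so $P_{6r}(w)\le c\nu(6r)/h(r)$. By Lemma \ref{exit}(c) and \eqref{pruitt},
$$
g(24r)\le c\,\ve(r)\,g(r/2)+c\,\nu(6r)/h(r)^2.
$$
By \eqref{chain}, $g(r/2)\le Cg(24r)$. Since $g(r/2)<\infty$, this proves \eqref{upG} if $\ve_0$ is small.

On the other hand, \eqref{lowG} at the scales $r$ and $r/2$ gives
$$
g(r/2)\ge\frac1c\Big(\frac{q(r)}{r^dK(r)}+\frac{\nu(r)}{h(r)^2}\Big).
$$
Comparing this with \eqref{upG} we obtain \eqref{cross}, and also
\begin{equation}\label{base}
\nu(r)\le C_1\nu(6r).
\end{equation}

\emph{Step 2.} Let $s\ge5r$ and let $e$ be a unit vector. Put $D=B_{5r}$ and $A=B((s+2r)e,r)$. Define $f(x)=P^x(X(\tau_D)\in A)$ in $D$ and $f=\ind_A$ outside $D$. Then $f$ is harmonic in $D$. Since $\dist(D,A)=s-4r$, the Ikeda--Watanabe formula and \eqref{pruitt} give
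$$
\sup_Df\le c|A|\,\nu(s-4r)/h(r).
$$
The points of $A$ lie at distance between $3r$ and $s$ from $3re$, and at distance at least $s+4r$ from $-3re$. By Lemma \ref{exit}(b),(c),
\begin{align*}
f(3re)&\ge\omega_r(A-3re)\ge c^{-1}|A|\,\nu(s)/h(r),\\
f(-3re)&\le\omega_r(A+3re)+\omega_r(B_{8r})\sup_Df\le c|A|\big(\nu(s+r)+\ve(r)\nu(s-4r)\big)/h(r).
\end{align*}
By \eqref{chain}, $f(3re)\le Cf(-3re)$. Therefore
\begin{equation}\label{rec}
\nu(s)\le C_2\nu(s+r)+C_2\,\ve(r)\,\nu(s-4r),\qquad s\ge5r.
\end{equation}

Let $C_3=\max(C_1,2C_2)$, and decrease $\ve_0$ so that $C_2C_3^4\ve_0\le1/2$. We prove by induction on $j\ge1$ that $\nu(s)\le C_3\nu(s+r)$ for $s\in[jr,(j+1)r)$. For $j\le4$ this follows from \eqref{base}. For $j\ge5$ the induction hypothesis gives $\nu(s-4r)\le C_3^4\nu(s)$. The last term in \eqref{rec} is then at most $\nu(s)/2$, so $\nu(s)\le2C_2\nu(s+r)$. This proves \eqref{shift}.
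\end{proof}

The next lemma improves the exponential bound \eqref{cross} to a polynomial one.

\begin{lemma}\label{poly}
Let $A\ge1$ and $M\ge2$. Suppose that for all $r<R$:
\begin{itemize}
\item[(a)] if $L(r)\ge AK(r)$, then $\nu(r)\le M\nu(2r)$;
\item[(b)] if $L(r)=AK(r)$, then $K(r)\le Mr^d\nu(r)$.
\end{itemize}
Then there is $a=a(d,A,M)\ge A$ such that $r^d\nu(r)\ge K(r)(K(r)/L(r))^a$ whenever $r<R$ and $L(r)>aK(r)$.
\end{lemma}

\begin{proof}
Let $r<R$ and $L(r)\ge AK(r)$. Put $p=\log_2M$ and $\lambda=(K(r)/(2L(r)))^{1/2}<1$. Let $\rho$ be the smallest number in $[\lambda r,r]$ such that $L\ge AK$ on $[\rho,r]$. By (a), for $t\in[\rho,r]$ we have
$$
\nu(t)\le M(r/t)^p\nu(r)\le Qr^{-d},\qquad\text{where } Q=M\lambda^{-p}r^d\nu(r).
$$
Hence
$$
K(r)\le(\rho/r)^2K(\rho)+cQ,\qquad L(\rho)\le L(r)+cQ.
$$
If $\rho>\lambda r$, then $L(\rho)=AK(\rho)$ by continuity, and (b) gives $K(\rho)\le MQ$. If $\rho=\lambda r$, then
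$$
(\rho/r)^2K(\rho)\le\lambda^2L(\rho)\le K(r)/2+cQ.
$$
In both cases $K(r)\le cMQ$, that is,
$$
r^d\nu(r)\ge c(d,M)^{-1}K(r)\big(K(r)/L(r)\big)^{p/2}.
$$
It remains to take $a\ge\max(A,p)$ so large that $a^{a-p/2}\ge c(d,M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harnack}]
Sufficiency is Proposition \ref{suff}. Assume the Harnack inequality and put $A=1/\ve_0$. If $L(r)\ge AK(r)$, then $\ve(r)\le\ve_0$. By \eqref{shift} and \eqref{cross}, the assumptions of Lemma \ref{poly} hold with $M=M(d,H)$. That lemma and \eqref{shift} give (C1) for all sufficiently large $a$.
\end{proof}

\section{Auxiliary estimates of the Green function}

In this section we assume (C1). By Theorem \ref{harnack} and the remark after \eqref{chain}, the Harnack inequality and (C1) also hold with $2R$ in place of $R$. We enlarge $a$ accordingly.

If $L(t)\le AK(t)$, then $\kappa(t)\approx K(t)\approx h(t)$, with constants depending also on $A$. If $t<2R$ and $L(t)>aK(t)$, then $\kappa(t)\approx t^d\nu(t)$, by \eqref{alt} and the inequality $e^{-x}\le Cx^{-a}$. It follows that
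\begin{equation}\label{doubling}
\kappa(t)\approx\kappa(t')\qquad\text{for } t\le t'\le2t,\ t'<2R.
\end{equation}
Indeed, if $L>aK$ at both points, we use $\nu(t)\le a\nu(2t)$. Otherwise $\ve$ is bounded below at one of the points, hence at both, and $\kappa\approx K$ at both. We put
$$
v_1(t)=\frac{\kappa(t)}{t^dh(t)^2},\qquad v_2(t)=\frac{\kappa(t)^2}{t^dh(t)^3}.
$$
Then $v_2\le cv_1$, and both functions have the property \eqref{doubling}.

\begin{lemma}\label{onescale}
For $\theta\in(0,1)$ and $r<2R$ we have $G_r(\theta r)\approx v_1(r)$, with constants depending also on $\theta$.
\end{lemma}

\begin{proof}
Put $t=r/50$. By \eqref{chain} and \eqref{doubling} it is enough to show that $G_{50t}(t/2)\approx v_1(t)$. The lower bound follows from \eqref{lowG}: we use its first term if $L(t)\le aK(t)$, and its second term with $\nu(t)\le a\nu(2t)$ otherwise. If $\ve(t)\le\ve_0$, the upper bound follows from \eqref{upG}. If $\ve(t)>\ve_0$, then $v_1(t)\approx1/(t^dh(t))$, and the upper bound follows from the monotonicity of $G_{50t}$ and \eqref{pruitt}.
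\end{proof}

\begin{proof}[Proof of Theorem \ref{green}]
Let $r<R$. We first show that
\begin{equation}\label{increment}
G_r(y)-G_{r/4}(y)\approx v_2(r),\qquad0<|y|\le r/8.
\end{equation}
By \eqref{sweep} and symmetry, the left side equals $u(y)=E^yG_r(X(\tau_{B_{r/4}}))$. This function is harmonic in $B_{r/4}$, so $u(y)\approx u(0)$ for $|y|\le r/8$. By the monotonicity of $G_r$,
\begin{equation}\label{uzero}
G_r(r/2)\,\omega_{r/4}(B_{r/2})\le u(0)\le G_r(r/4)\,\omega_{r/4}(B_r).
\end{equation}
The strong Markov property at $\tau_{B_{r/4}}$, \eqref{pruitt} and Lemma \ref{onescale} give
$$
\frac{c\,\omega_{r/4}(B_{r/2})}{h(r)}\ge\int_{|y|\ge r/4}G_{r/2}\ge c^{-1}r^dG_{r/2}(3r/8)\ge C^{-1}r^dv_1(r).
$$
For $w\in B_r\setminus B_{r/4}$ we have $B(w,r/8)\subset B_{2r}\setminus B_{r/8}$. So in the same way
$$
\frac{\omega_{r/4}(B_r)}{c\,h(r)}\le\int_{|y|\ge r/8}G_{2r}\le cr^dG_{2r}(r/8)\le Cr^dv_1(r).
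$$
Thus both probabilities in \eqref{uzero} are comparable to $\kappa(r)/h(r)$. Now \eqref{increment} follows from \eqref{uzero} and Lemma \ref{onescale}.

Let $0<|y|\le r/2$ and $r_j=4^{-j}r$. Choose $k\ge0$ with $r_k/8<|y|\le r_k/2$. By Lemma \ref{onescale} and \eqref{increment},
$$
G_r(y)=G_{r_k}(y)+\sum_{j<k}\big(G_{r_j}(y)-G_{r_{j+1}}(y)\big)\approx v_1(r_k)+\sum_{j<k}v_2(r_j).
$$
By \eqref{doubling} and $v_2\le cv_1$, this is comparable to $v_1(|y|)+\int_{|y|}^rv_2(t)\,dt/t$.
\end{proof}

For a radial function $V$ we define its one-dimensional marginal by
$$
V^\flat(t)=\int_{\R^{d-1}}V(t,y')\,dy',
$$
with $V^\flat=V$ if $d=1$.

\begin{lemma}\label{marginal}
For $0<t<r<R$,
$$
G_r^\flat(t)\le C\Big(W_r(t)+\frac1{rh(r)}\Big),\qquad W_r(t)\le C\Big(G_{r/2}^\flat(t)+\frac1{rh(r)}\Big).
$$
\end{lemma}

\begin{proof}
Let $t\ge r/16$. Then $W_r(t)\le c/(rh(r))$, since $\kappa\le ch$. Also $G_r^\flat(t)\le c/(rh(r))$, since $G_r^\flat$ is nonincreasing on $(0,\infty)$ and its integral is at most $c/h(r)$. So we may assume that $t<r/16$.

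If $d=1$, Theorem \ref{green} gives $G_r(t)\approx W_r(t)$ and $G_{r/2}(t)\approx W_{r/2}(t)$. Since $W_r(t)-W_{r/2}(t)\le c/(rh(r))$, the lemma follows.

Let $d\ge2$. Then
$$
W_r(t)=\int_t^rv_1(u)u^{d-2}\,du,\qquad G_r^\flat(t)=c\int_0^\infty G_r\big(\sqrt{t^2+\rho^2}\big)\rho^{d-2}\,d\rho.
$$
By Theorem \ref{green} and monotonicity, $G_r(\rho)\le C\int_{\rho/2}^rv_1(u)\,du/u$ for $0<\rho<r$. Fubini's theorem and \eqref{doubling} give
$$
G_r^\flat(t)\le c\int_0^rG_r(\max(t,\rho))\rho^{d-2}\,d\rho\le C\int_{t/2}^rv_1(u)u^{d-2}\,du\le CW_r(t).
$$
In the other direction,
$$
G_{r/2}^\flat(t)\ge\frac1c\int_t^{r/8}G_{r/2}(2\rho)\rho^{d-2}\,d\rho\ge\frac1C\int_t^{r/8}v_1(\rho)\rho^{d-2}\,d\rho.
$$
The last integral differs from $W_r(t)$ by at most $c/(rh(r))$.
\end{proof}

The next lemma does not use (C1). It says that no cancellation occurs when $P_r$ or $\pi_r$ is differentiated. This is why a necessary and sufficient condition is possible.

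\begin{lemma}\label{convolution}
Let $V\ge0$ be integrable, radial, radially nonincreasing and zero outside $B_r$. Then $V*\nu\in W^{1,1}_{\rm loc}(\{|z|>2r\})$. For almost every $z$ with $s=|z|>2r$,
$$
|\nabla(V*\nu)(z)|\approx\int V^\flat(u-s)\,\mu(du),
$$
with constants depending only on $d$.
\end{lemma}

\begin{proof}
Let $S_u$ be the surface measure on the sphere $\{|w|=u\}$, or the counting measure if $d=1$. Since $\nu=\int\ind_{B_u}\,\mu(du)$, the distributional gradient of $\nu$ on $\R^d\setminus\{0\}$ is the locally finite vector measure $-\int(w/u)\,S_u(dw)\,\mu(du)$. Hence on $\{|z|>2r\}$ the gradient of $V*\nu$ is the locally integrable function
$$
z\mapsto-\iint V(z-w)\,\frac wu\,S_u(dw)\,\mu(du).
$$
By symmetry this vector is parallel to $z$. If $|z-w|<r$, the angle between $w$ and $z$ is at most $30^\circ$. So the length of the vector is comparable to $\iint V(z-w)\,S_u(dw)\,\mu(du)$.

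It remains to show that $\int V(z-w)\,S_u(dw)\approx V^\flat(u-s)$. By the layer cake formula we may take $V=\ind_{B_t}$ with $t\le r$. For $d=1$ the two sides are equal. For $d\ge2$ both vanish unless $|u-s|<t$, and in that case $1/2<u/s<3/2$. The identity
$$
|z-w|^2=(u-s)^2+su\,|z/s-w/u|^2,\qquad|w|=u,
$$
then shows that $S_u(B(z,t))\approx(t^2-(u-s)^2)^{(d-1)/2}$. This is a constant multiple of $V^\flat(u-s)$.
\end{proof}

\begin{proposition}\label{reform}
Under {\rm(C1)}, condition {\rm(C2)} holds if and only if there is $b'$ such that
\begin{equation}\label{gradpi}
|\nabla\pi_r(z)|\le b'\,\frac{\nu(|z|-2r)}{r\,h(r)}\qquad\text{for all } r<R\text{ and a.e. } z\text{ with }|z|>3r.
\end{equation}
The constants $b$ and $b'$ can be bounded in terms of each other, $d$ and $a$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{convolution} to $V=V_r$ from Proposition \ref{kernel}, and discard the countably many $s$ with $\mu(\{s\})>0$. We have $G_{r/2}^\flat\le V_r^\flat\le G_r^\flat$. By Lemma \ref{marginal}, each of $|\nabla\pi_r(z)|$ and the left side of \eqref{dini}, with $s=|z|$, is at most $C$ times the other plus
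$$
C\,\frac{\mu((s-r,s+r))}{rh(r)}\le C\,\frac{\nu(s-2r)}{rh(r)}.\qedhere
$$
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
(ii) $\Rightarrow$ (i). Let $f$ be harmonic in $D$, let $0\in D$, and let $0<r<(\delta_D(0)\wedge R)/12$. It suffices to show that $f\in C^1(B_r)$ and $|\nabla f(0)|\le Cf(0)/r$. By Theorem \ref{harnack} and \eqref{chain},
\begin{equation}\label{bounded}
f\le Cf(0)\qquad\text{on } B_{11r}.
\end{equation}
Fix a radial $\chi_1\in C_c^\infty(B_9)$ with $0\le\chi_1\le1$ and $\chi_1=1$ on $B_8$, and put $\chi=\chi_1(\cdot/r)$. By Proposition \ref{kernel}(c), on $B_r$ we have
\begin{equation}\label{split}
f=f*\pi'+f*\pi'',\qquad\pi'=\chi\pi_r,\quad\pi''=(1-\chi)\pi_r.
\end{equation}

By Proposition \ref{kernel}(a), $\nabla\pi'$ is a measure of total variation at most $c/r$, carried by $B_{9r}$. The function $f$ is continuous on $B_{11r}$. Hence $f*\pi'\in C^1(B_r)$, and its gradient $f*\nabla\pi'$ is bounded by $Cf(0)/r$.

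To treat the second term, put
$$
\Phi(z)=h(r)^{-1}\nu(|z|-3r)\ind_{\{|z|\ge7r\}}.
$$
By \eqref{gradpi} and Proposition \ref{kernel}(b), the function $\pi''$ is Lipschitz, and for $|x|<r$ and almost every $z$,
\begin{equation}\label{dom}
\pi''(x-z)+r|\nabla\pi''(x-z)|\le C\Phi(z).
\end{equation}
Since $\Phi\le cr^{-d}$, the estimate \eqref{sub} at scale $3r$ and \eqref{bounded} give
\begin{equation}\label{Phi}
\int f\Phi\le cr^{-d}\int_{B_{9r}}f+c\,T_{3r}f(0)\le Cf(0).
\end{equation}
Let $f_n=(f\wedge n)\ind_{B_n}$. Each $f_n*\pi''$ is of class $C^1$, because $f_n\in L^1$ and $\nabla\pi''\in L^\infty$. By \eqref{dom} and \eqref{Phi}, these functions and their gradients converge uniformly on $B_r$. So $f*\pi''\in C^1(B_r)$, and its gradient is bounded by $Cf(0)/r$. This proves (i).

(i) $\Rightarrow$ (ii). Let $f$ be harmonic in $B(x_0,r)$ with $r<R$. For $\eta>0$ we have $|\nabla\log(f+\eta)|\le2c_*/r$ on $B(x_0,r/2)$. Letting $\eta\to0$ we get the Harnack inequality with $H=e^{2c_*}$. By Theorem \ref{harnack}, (C1) holds. It remains to prove \eqref{gradpi}.

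Let $r<R$, $|z|>3r$ and $0<\eta<r/2$. Put $\varphi=\ind_{B(z,\eta)}/|B_\eta|$ and $D=B_{3r/2}$. Define $f(x)=E^x\varphi(X(\tau_D))$ in $D$ and $f=\varphi$ outside $D$. Then $f$ is harmonic in $D$. By the Ikeda--Watanabe formula and \eqref{pruitt},
$$
\sup_Df\le cQ,\qquad\text{where } Q=\nu(|z|-2r)/h(r).
$$
So (i) gives $|\nabla f(0)|\le CQ/r$. By Proposition \ref{kernel}(c),
$$
f=(f\ind_D)*\pi_r+\varphi*\pi_r\qquad\text{on } B_{r/2}.
$$
By Proposition \ref{kernel}(a), the first term is Lipschitz with constant $cQ/r$. By Lemma \ref{convolution}, the second term is of class $C^1$ near $0$, and its gradient at $0$ is minus the average of $\nabla\pi_r$ over $B(z,\eta)$. This average therefore has length at most $CQ/r$. Letting $\eta\to0$, we obtain \eqref{gradpi} at every Lebesgue point $z$ of $\nabla\pi_r$. Proposition \ref{reform} now gives (C2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{classes}]
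(a) By Fubini's theorem and \eqref{basic}, in every dimension
$$
\int_0^rW_r(t)\,dt\le c\int_0^r\frac{K(t)}{t\,h(t)^2}\,dt\le\frac c{h(r)}.
$$
If $s>3r$ and $|u-s|<r$, then \eqref{star} gives $-\nu'(u)\le a_2\nu(s-2r)/r$. Together these bounds prove (C2).

If $-\nu'(t)/t$ is nonincreasing and $u\ge2r$, then
$$
\nu(u-r)\ge\int_{u-r}^ut\,\frac{-\nu'(t)}t\,dt\ge\frac{-\nu'(u)}u\cdot\frac{ru}2,
$$
which is \eqref{star} with $a_2=2$. For a subordinate Brownian motion, $\nu$ is a mixture of the functions $e^{-|z|^2/(4t)}$, $t>0$ \cite[Theorem 30.1]{S}, so $-\nu'(r)/r$ is nonincreasing. The last assertion is clear, because $r\le u\wedge R$ in \eqref{star}.

(b) By \eqref{growth}, $\nu(s)\le a_1\nu(s+r)$ whenever $r<1$ and $s\ge r$. If the infimum is positive, then (C1) follows from Lemma \ref{poly} with $A=1$.

Conversely, assume (C1). Let $r<1$ and $L(r)=K(r)$, and put $\eta=r^d\nu(r)/K(r)$ and $\lambda=4\sqrt a$. Since $\nu\not\equiv0$, \eqref{growth} gives $\nu(1)>0$. If $\lambda r\ge1$, then $\eta\ge\lambda^{-d}\nu(1)/h(1/\lambda)$. Suppose that $\lambda r<1$. By the monotonicity of $\nu$,
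$$
L(\lambda r)\ge(1-c\lambda^d\eta)K(r),\qquad K(\lambda r)\le(\lambda^{-2}+c\lambda^d\eta)K(r).
$$
So either $c\lambda^d\eta>\lambda^{-2}$, or $L(\lambda r)/K(\lambda r)\ge\lambda^2/4>a$. In the latter case \eqref{alt} holds at $\lambda r$. As $L(\lambda r)/K(\lambda r)\le\lambda^2$, it gives
$$
\lambda^dr^d\nu(r)\ge\lambda^{-2a}K(\lambda r)\ge\lambda^{-2a-2}K(r).
$$
In every case $\eta$ is bounded below independently of $r$.

(c) Here constants may depend on $a_3$ and $\alpha$. Choose $\lambda>1$ with $a_3\lambda^\alpha\ge2$. For $t<R/\lambda$,
$$
\frac{h(t)}2\le h(t)-h(\lambda t)=2\int_t^{\lambda t}K(u)\,\frac{du}u\le CK(t).
$$
So $\ve$ is bounded below on $(0,R/\lambda)$, and hence on $(0,R)$. Thus (C1) holds and $\kappa\approx h$ on $(0,R)$. In every dimension it follows that
$$
W_r(t)+\frac1{rh(r)}\approx\int_t^r\frac{du}{u^2h(u)}+\frac1{rh(r)}.
$$
By Fubini's theorem and the bound $\mu((s-r,s+r))\le\nu(s-2r)$, (C2) is equivalent to \eqref{dini2}.

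If $\alpha>1$, then $\int_0^rt^{-2}h(t)^{-1}\,dt\le C/(rh(r))$, so \eqref{dini2} holds. If $\sigma>0$ and $R<\infty$, then $d\sigma^2\le t^2h(t)\le R^2h(R)$ for $t<R$, so we may take $\alpha=2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{higher}]
Here constants may depend on $k$. Let $z\in\R^d$ with $|z|\ge2r$, and let $\zeta\in\mathbb C^d$ with $|\zeta|\le r/2$. Then
$$
\operatorname{Re}\sum_j(z_j+\zeta_j)^2\ge(|z|-r/2)^2-r^2/4\ge(|z|-r)^2.
$$
Apply Cauchy's inequalities to the entire functions $\zeta\mapsto\exp(-\sum_j(z_j+\zeta_j)^2/(4t))$ and integrate in $t$. This gives $|\nabla^k\nu(z)|\le Cr^{-k}\nu(|z|-r)$. By Proposition \ref{kernel}(b),
$$
|\nabla^k\pi_r(z)|\le Cr^{-k}\nu(|z|-2r)/h(r),\qquad|z|>3r.
$$
We use the notation of \eqref{split}. For $|x|<r$ we now have $|\nabla^k\pi''(x-z)|\le Cr^{-k}\Phi(z)$. By \eqref{Phi}, the function $f*\pi''$ is smooth in $B_r$ and $|\nabla^k(f*\pi'')|\le Cr^{-k}f(0)$ there.

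Suppose that $f\in C^{k-1}(D)$ and that the estimate holds for the order $k-1$; for $k=1$ this is Lemma \ref{local}. By \eqref{bounded}, $|\nabla^{k-1}f|\le Cr^{1-k}f(0)$ on $B_{11r}$. So $\nabla^k(f*\pi')=\nabla^{k-1}f*\nabla\pi'$ is continuous in $B_r$ and bounded by $Cr^{-k}f(0)$. The corollary follows by induction on $k$.
\end{proof}

\section{Examples}

In all examples $\sigma=0$ and $R<\infty$, and constants may depend on the parameters. The validity of \eqref{grad} does not depend on the finite value of $R$, so we take $R=1/8$.

The first example shows that the second inequality in \eqref{growth} is superfluous for some processes and necessary for others.

\begin{example}\label{ex1}
Let $\nu(r)=r^{-d-\alpha}e^{-r^\beta}$ with $\alpha\in[0,2)$ and $\beta>0$. The gradient estimate holds if and only if $\alpha>0$ or $\beta\le1$. The same is true of the Harnack inequality.
\end{example}

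\begin{proof}
We have $-\nu'(u)/\nu(u)=(d+\alpha)/u+\beta u^{\beta-1}$. For $u\ge2r$ we also have $\nu(u-r)/\nu(u)\ge1+C^{-1}ru^{\beta-1}$. Hence \eqref{star} holds, and it remains to check (C1). If $\alpha>0$, then $L\le CK$ on $(0,R)$. If $\alpha=0$, then $K(r)\approx r^d\nu(r)\approx1$ on $(0,R)$ and $L(r)\to\infty$ as $r\to0$. So (C1) holds exactly when $\nu(s)/\nu(s+r)$ is bounded for $s\ge r$ and small $r$. This is the case if and only if $\beta\le1$.
\end{proof}

\begin{example}
Let $\alpha\in(0,2)$, and let $\nu(r)=r^{-d-\alpha}(\theta+\ind_{(0,1)}(r))$ with $\theta\ge0$. For $\theta=0$ this is the truncated stable process. The Harnack inequality always holds, and the gradient estimate holds if and only if $\alpha>1$.
\end{example}

\begin{proof}
Here $h(t)\approx t^{-\alpha}$ on $(0,R)$, so Corollary \ref{classes}(c) applies. If $\alpha\le1$, the left side of \eqref{dini2} is at least $C^{-1}\int_{|s-1|}^rt^{\alpha-2}\,dt$, which tends to infinity as $s\to1$.
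\end{proof}

In \cite[Example 7.5]{KR} a nondifferentiable harmonic function is constructed for the next process when $d=1$, $\gamma>1/2$ and $\alpha+\gamma<1$. We find the exact threshold for the gradient estimate in every dimension.

\begin{example}
Let $\alpha\in(0,2)$, $\gamma\in(0,1)$ and
$$
\nu(r)=\begin{cases}r^{-d-\alpha},&0<r\le1,\\1-(r-1)^\gamma,&1<r\le2,\\0,&r>2.\end{cases}
$$
The gradient estimate holds if and only if $\alpha+\gamma>1$.
\end{example}

\begin{proof}
Again $h(t)\approx t^{-\alpha}$ on $(0,R)$, and we check \eqref{dini2}. We have $\nu(1-t)-\nu(1+t)\ge t^\gamma$. If $\alpha+\gamma\le1$, Fatou's lemma shows that the left side of \eqref{dini2} tends to infinity as $s\to1$.

Let $\alpha+\gamma>1$ and $t<r<R$. If $s\in[1/2,3/2]$, then $\nu(s-t)-\nu(s+t)\le Ct^\gamma$ and $\nu(s-2r)\ge C^{-1}$, which gives \eqref{dini2}. For all other $s>3r$ the function $\nu$ is convex on $[s-2r,s+r]$. Then $\nu(s-t)-\nu(s+t)\le2t\,\nu(s-2r)/r$, and \eqref{dini2} holds again.
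\end{proof}

The last example has no weak lower scaling. It shows that \eqref{dini2} cannot replace (C2) in general: condition \eqref{dini2} fails here for every $\gamma>0$.

\begin{example}
Let $d\ge2$, $\gamma>0$ and
$$
\nu(r)=r^{-d}e^{-r}+\phi(r),\qquad\phi(r)=\int_r^\infty\Big(\log^+\frac1{|u-2|}\Big)^\gamma\,du.
$$
The gradient estimate holds if and only if $\gamma<1$.
\end{example}

\begin{proof}
We have $\nu(r)\approx r^{-d}e^{-r}$, so (C1) holds as in Example \ref{ex1}. On $(0,R)$ we have $\kappa(t)\approx1$ and $h(t)\approx\log(1/t)$. The term $r^{-d}e^{-r}$ satisfies \eqref{star}. By the proof of Corollary \ref{classes}(a), its contribution to the left side of \eqref{dini} obeys the required bound.

For $t<R$ and $s>t$,
$$
\phi(s-t)-\phi(s+t)\le\phi(2-t)-\phi(2+t)\approx t\log^\gamma(1/t),
$$
and the left side vanishes for $s>4$. For $3r<s\le4$, the ratio $\nu(s-2r)/(rh(r))$ is bounded below. So (C2) holds if $\int_0^Rt^{-1}\log^{\gamma-2}(1/t)\,dt<\infty$, that is, if $\gamma<1$. If this integral diverges, Fatou's lemma shows that the left side of \eqref{dini} tends to infinity as $s\to2$.
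\end{proof}

\end{document}
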